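\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\inte}{int}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eg}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem*{theo*}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\begin{document}

\title{Isometric Embeddings in Noncommutative Geometry}
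\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Nash's isometric embedding problem over a noncommutative $*$-algebra $A$ with an exterior algebra $\Omega^\bullet_d$.
The problem is to write a given metric as $\sum_k dx_k^*\otimes_A dx_k$ with finitely many $x_k\in A$.
We use the noncommutative $2$-jet module to define free maps and to invert the linearized equation.
For tame Fr\'echet algebras this gives a necessary and sufficient condition for a metric to be induced by a free map.
We prove that every Riemannian metric on every noncommutative $2$-torus is induced by a smooth embedding in $\C^{12}$.
In contrast, Nash's theorem is false on every noncommutative torus of dimension at least $3$ whose deformation matrix has an entry outside $\frac12\Z$.
The cause is entanglement: strictly separable metrics embed in all dimensions, and the counterexamples are built from entangled states with positive partial transpose.
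This obstruction disappears in indefinite signature and in formal deformation theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Jets are the language in which the differential equations of geometry are posed and solved.
Flood, Mantegazza, and Winther \cite{FMW} constructed jet functors $J^n_d$ for an arbitrary associative algebra with an exterior algebra.
Among their stated aims is a geometric theory of differential equations, capable of detecting integrability conditions that have no commutative counterpart.
The development of this theory has so far concerned linear operators \cite{FMW23,FMW25}.
Here we use it to prove existence and nonexistence theorems for a nonlinear equation, that of isometric embeddings.

The question is whether intrinsic and extrinsic Riemannian geometry agree.
Both points of view are in use in noncommutative geometry.
Metrics are defined intrinsically in \cite{BM,Ros}.
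In \cite{CTZZ} they are induced by coordinate functions, and \cite{AN} develops the geometry of a given noncommutative submanifold.
We know of no earlier existence or nonexistence theorem for embeddings of a prescribed metric on a noncommutative torus.

\subsection{The classical embedding theorem}
The result to be generalized is the following.

\begin{theo*}[Nash \cite{Nash56}]
Every smooth Riemannian metric on a closed manifold has the form $\sum_{k=1}^N dx_k\otimes dx_k$ for a smooth embedding $(x_1,\dots,x_N)$ in some $\R^N$.
\end{theo*}

Nash's proof has two parts.
First, the linearized equation can be solved algebraically at a \emph{free} map, that is, a map with nondegenerate $2$-jet.
A hard implicit function theorem then shows that the metrics induced by free maps form an open set.
Secondly, every metric is a sum of tensors $a^2\,d\psi\otimes d\psi$, and these are approximated by rapidly oscillating maps (cf.\ also \cite{Nash54}).
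The indefinite case is due to Greene \cite{Greene} and to Gromov and Rokhlin \cite{GR}; see \cite{Gromov} for the general theory.

We follow this plan.
The first part extends to arbitrary tame exterior algebras.
The second part meets a new phenomenon: a positive symmetric matrix with noncommuting entries need not be a sum of rank one real matrices with positive coefficients.

\subsection{The noncommutative generalization}
Let $A$ be a unital complex $*$-algebra.
Let $\Omega^\bullet_d$ be an exterior algebra over $A$, that is, a differential graded algebra generated by $\Omega^0_d=A$ and $dA$.
We assume that the involution extends to $\Omega^\bullet_d$, with $d(\omega^*)=(d\omega)^*$ and $(\omega\wedge\nu)^*=(-1)^{|\omega||\nu|}\nu^*\wedge\omega^*$.
\emph{Throughout, $\Omega^1_d$ and $\Omega^2_d$ are finitely generated projective left $A$-modules.}

Put $T^2_d=\Omega^1_d\otimes_A\Omega^1_d$, and let $S^2_d=\ker(\wedge\colon T^2_d\to\Omega^2_d)$ be the bimodule of symmetric forms.
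A tensor in $T^2_d$ is \emph{Hermitian} if it is fixed by the involution $(\omega\otimes_A\nu)^\dagger=\nu^*\otimes_A\omega^*$.

\begin{defi}
A \emph{Riemannian metric} is an element of $S^2_d$ of the form $\sum_k\omega_k^*\otimes_A\omega_k$, where the $\omega_k$ generate $\Omega^1_d$ as a left module.
A \emph{map to $\C^N$} is a column $x\in A^N$.
It \emph{induces} the Hermitian tensor
\begin{equation}\label{eq:G}
G(x)=dx^*\otimes_A dx=\sum_{k=1}^N dx_k^*\otimes_A dx_k.
\end{equation}
If $A$ is a topological algebra, $x$ is an \emph{embedding} when its components generate a dense unital $*$-subalgebra.
\end{defi}

Unlike \cite{BM}, we do not ask that metrics be central.
Since $\wedge G(x)=d(x^*dx)$, a tensor $g$ can be induced only if $\wedge g$ is exact.
Riemannian metrics satisfy this condition.

\begin{eg}\label{eg:torus}
Let $\theta$ be a real antisymmetric $n\times n$ matrix.
The smooth noncommutative torus $A_\theta$ consists of the series $\sum_{m\in\Z^n}c_mU^m$ with rapidly decreasing coefficients.
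Here $U^m=U_1^{m_1}\cdots U_n^{m_n}$, and the $U_j$ are unitaries with $U_jU_k=e^{2\pi i\theta_{jk}}U_kU_j$.
It has the trace $\tau(\sum c_mU^m)=c_0$ and the derivations $\partial_jU^m=im_jU^m$.
Its exterior algebra is $A_\theta\otimes\Lambda^\bullet(dt^1,\dots,dt^n)$, with $da=\sum_j\partial_ja\,dt^j$.

A Riemannian metric is a positive invertible matrix $g\in M_n(A_\theta)$ with $g_{ij}=g_{ji}$, as in \cite{Ros}.
The embedding equation is
\begin{equation}\label{eq:torus}
\sum_k(\partial_ix_k)^*\,\partial_jx_k=g_{ij}.
\end{equation}
One may instead ask for self-adjoint coordinates and use the Jordan product $a\circ b=\frac12(ab+ba)$:
\begin{equation}\label{eq:real}
\sum_k\partial_iX_k\circ\partial_jX_k=g_{ij},\qquad X_k=X_k^*.
\end{equation}
We treat both equations.
\end{eg}

\subsubsection{Notation}
For columns $x,y$ we sum over components in $y^*x$, $y^*dx$, and $dy^*\otimes_Adx$.
The concatenation of $x$ and $y$ is $x\oplus y$.
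We write $\re a=\frac12(a+a^*)$ and $\im a=\frac1{2i}(a-a^*)$.

\subsection{Main results}
We call $x$ \emph{free} if the prolongations $j^2_d(x_k)$ generate the left module $J^2_dA$.
Free maps exist exactly when $\Omega^2_d$ is the degree two part of the maximal exterior algebra of $\Omega^1_d$ (Proposition \ref{prop:free}).
Tameness is meant in the sense of Hamilton (Definition \ref{def:tame}).

\begin{theo*}[Embedding criterion. Theorem \ref{theo:criterion}]
Let $\Omega^\bullet_d$ be tame and admit a free map.
A Hermitian tensor $g$ with $\wedge g$ exact is induced by a free map if and only if $\ell(g)>0$ for every nonzero continuous functional $\ell$ that is nonnegative on the tensors $da^*\otimes_Ada$.
\end{theo*}

A matrix $g\in M_n(A_\theta)$ is \emph{separable} if it is a limit of sums $\sum_l\xi_l\xi_l^T\,a_l^*a_l$ with $\xi_l\in\R^n$ and $a_l\in A_\theta$.
It is \emph{strictly separable} if $g-\varepsilon I$ is separable for some $\varepsilon>0$.

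\begin{theo*}[Noncommutative tori. Theorems \ref{theo:actions}, \ref{theo:twelve}, \ref{theo:real}, and \ref{theo:counter}]\
\begin{enumerate}
\item For all $n$ and $\theta$, and every strictly separable metric, both \eqref{eq:torus} and \eqref{eq:real} are solved by smooth embeddings.
\item If $n=2$, every Riemannian metric is strictly separable. Moreover, \eqref{eq:torus} is solved by an embedding in $\C^{12}$.
\item If $n\ge3$ and some $\theta_{jk}\notin\frac12\Z$, there is a nonempty norm-open set of Riemannian metrics for which neither \eqref{eq:torus} nor \eqref{eq:real} has a solution, with any number of coordinates.
\end{enumerate}
\end{theo*}

The existence theorem for \eqref{eq:torus} in dimension two holds, without the bound $12$, for every saturated action of $\R^2$ on a unital $C^*$-algebra.
This includes the dual action on any crossed product by $\Z^2$.

The obstruction in (3) belongs to definite signature and is nonperturbative.
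In indefinite signature, exactness of $\wedge g$ is the only condition (Theorem \ref{theo:indefinite}); this applies to all irreducible quantum flag manifolds.
Every formal deformation of a closed Riemannian manifold, together with its forms, embeds isometrically (Corollary \ref{cor:formal}).

The finite-dimensional algebra behind (2) and (3) is known.
Nonnegative biquadratic forms that are not sums of squares were found by Terpstra \cite{Terpstra} and Choi \cite{Choi}.
The matrices in \S\ref{ss:counter} come from the examples of \cite{CL,CKL,Stormer}.
For matrix algebras, separability in dimension two is proved in \cite{KCKL}.

\subsection{Further work}
Three questions are left open.
We do not treat the finitely many nonzero classes of $\theta$ modulo integers for which $n\geq3$ and $2\theta$ is integral.
For \eqref{eq:real} we do not obtain a bound on the number of coordinates that is independent of the metric.
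For quantum flag manifolds at a numerical value of $q$, we do not determine which metrics embed in definite signature.

\section{The $2$-jet module and free maps}

\subsection{A presentation of the $2$-jet module}
We recall three facts from \cite[\S\S2, 6.2, 7.1]{FMW}.
Let $N_d$ be the set of tensors $\sum b_i\otimes a_i\in A\otimes A$ with $\sum b_ia_i=0$ and $\sum b_i\,da_i=0$.
\begin{itemize}
\item The module $J^1_dA=(A\otimes A)/N_d$ is identified with $A\oplus\Omega^1_d$ by $[b\otimes a]\mapsto(ba,b\,da)$. We write $\widetilde d$ for the second component. The inclusion $\Omega^1_d\otimes_AE\to J^1_dE$ has the retraction $\rho_d[b\otimes e]=-db\otimes_Ae$.
\item Inside $J^1_d(J^1_dA)$ one has $J^2_dA=S^2_d+Aj^2_d(A)$, and $0\to S^2_d\to J^2_dA\to J^1_dA\to0$ is exact.
\item The symmetric forms of the maximal exterior algebra are the sums $\sum db_i\otimes_Ada_i$ with $\sum b_i\otimes a_i\in N_d$.
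\end{itemize}

\begin{lemma}\label{lemma:J2}
There is an isomorphism of left modules
\begin{equation}\label{eq:J2}
J^2_dA\cong\{(a,\gamma,\eta)\in A\oplus\Omega^1_d\oplus T^2_d\mid d\gamma=\wedge\eta\},
\end{equation}
where $b\cdot(a,\gamma,\eta)=(ba,b\gamma,b\eta+db\otimes_A\gamma)$.
It sends $b\,j^2_d(a)$ to $(ba,\,b\,da,\,db\otimes_Ada)$.
\end{lemma}

\begin{proof}
Send $\zeta\in J^2_dA$ to its projection in $J^1_dA=A\oplus\Omega^1_d$, together with $-(\id\otimes_A\widetilde d)\rho_d(\zeta)$.
This has the stated value on $b\,j^2_d(a)$, and it sends $s\in S^2_d$ to $(0,0,-s)$.
Hence it is left linear and takes values in the right hand side of \eqref{eq:J2}.
Both sides are extensions of $A\oplus\Omega^1_d$ by $S^2_d$, and the map is bijective on the submodule and on the quotient.
\end{proof}

We use this identification from now on.
Choose a dual basis $(e_l,f_l)$ of the left module $\Omega^1_d$, and let $\nabla\gamma=\sum_ldf_l(\gamma)\otimes_Ae_l$ be the associated connection.
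The change of variables
\begin{equation}\label{eq:untwist}
(a,\gamma,\eta)\longmapsto(a,\gamma,\eta-\nabla\gamma)
\end{equation}
turns the action in Lemma \ref{lemma:J2} into the componentwise action.
It carries $J^2_dA$ onto the kernel of the left linear surjection
\[
A\oplus\Omega^1_d\oplus T^2_d\longrightarrow\Omega^2_d,\qquad(a,\gamma,\eta)\longmapsto\wedge\eta+\wedge\nabla\gamma-d\gamma.
\]
Since $\Omega^2_d$ is projective, this kernel is a direct summand.
In particular, $J^2_dA$ is finitely generated and projective.

\subsection{Free maps}
\begin{defi}
A map $x\in A^N$ is \emph{free} if $j^2_d(x_1),\dots,j^2_d(x_N)$ generate $J^2_dA$ as a left module.
\end{defi}

If $x$ is free, then so are $x\oplus y$ for any $y$ and $tx$ for any scalar $t\ne0$.

\begin{prop}\label{prop:free}
A free map exists if and only if $\Omega^2_d$ is the degree two part of the maximal exterior algebra of $\Omega^1_d$.
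\end{prop}

\begin{proof}
As $J^2_dA$ is finitely generated, a free map exists if and only if $J^2_dA=Aj^2_d(A)$.
This is equivalent to $S^2_d\subseteq Aj^2_d(A)$.
By Lemma \ref{lemma:J2}, the intersection $S^2_d\cap Aj^2_d(A)$ consists of the sums $\sum db_i\otimes_Ada_i$ with $\sum b_i\otimes a_i\in N_d$.
These are the symmetric forms of the maximal exterior algebra.
\end{proof}

\subsection{The linearized equation}
It is convenient to record a primitive of $\wedge G(x)$ along with $G(x)$.
Define the real vector space
\[
Z=\{(\alpha,h)\in\Omega^1_d\oplus T^2_d\mid \alpha^*=-\alpha,\ h^\dagger=h,\ d\alpha=\wedge h\}.
\]
Since $\wedge(\eta^\dagger)=-(\wedge\eta)^*$, there is a projection
\begin{equation}\label{eq:proj}
J^2_dA\longrightarrow Z,\qquad(a,\gamma,\eta)\longmapsto\tfrac12(\gamma-\gamma^*,\ \eta+\eta^\dagger),
\end{equation}
with section $(\alpha,h)\mapsto(0,\alpha,h)$.
Thus a Hermitian tensor $h$ is the second component of an element of $Z$ exactly when $\wedge h$ is exact.
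Consider the quadratic map
\[
\Phi\colon A^N\longrightarrow Z,\qquad\Phi(x)=\bigl(\tfrac12(x^*dx-dx^*x),\ G(x)\bigr).
\]
It satisfies $\Phi(x\oplus y)=\Phi(x)+\Phi(y)$ and $\Phi(tx)=t^2\Phi(x)$ for real $t$.
Therefore the set $\cC$ of all its values, for all $N$, is a convex cone.

\begin{lemma}\label{lemma:linear}
Let $(\alpha,h)\in Z$ and $x,y\in A^N$.
If $\sum_ky_k^*\,j^2_d(x_k)=\frac12(0,\alpha,h)$, then $D\Phi(x)y=(\alpha,h)$.
In particular, $D\Phi(x)$ is surjective when $x$ is free.
\end{lemma}

\begin{proof}
The hypothesis says that $y^*x=0$, $y^*dx=\alpha/2$, and $dy^*\otimes_Adx=h/2$.
Differentiating the first equation gives $dy^*x=-\alpha/2$.
Taking adjoints gives $x^*dy=\alpha/2$, $dx^*y=-\alpha/2$, and $dx^*\otimes_Ady=h/2$.
Now substitute in
\[
D\Phi(x)y=\bigl(\tfrac12(y^*dx+x^*dy-dy^*x-dx^*y),\ dy^*\otimes_Adx+dx^*\otimes_Ady\bigr).\qedhere
\]
\end{proof}

\begin{theo}[Indefinite signature]\label{theo:indefinite}
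Suppose there is a free map to $\C^N$.
A Hermitian tensor $g$ has the form $G(z)-G(w)$ with $z,w\in A^N$ if and only if $\wedge g$ is exact.
\end{theo}

\begin{proof}
Necessity is clear.
Conversely, choose $(\alpha,g)\in Z$, a free map $x$, and $y$ with $D\Phi(x)y=(\alpha,g)$.
Then $\Phi(x+y/2)-\Phi(x-y/2)=(\alpha,g)$.
\end{proof}

\begin{eg}
The de Rham complex of an irreducible quantum flag manifold is the maximal exterior algebra of the Heckenberger--Kolb calculus, and its terms are finitely generated projective \cite{HK}.
It is a $*$-calculus \cite{Mat}.
Thus Theorem \ref{theo:indefinite} applies to all its Riemannian metrics, with $N$ independent of the metric.
\end{eg}

\section{The embedding criterion}

\subsection{Tame exterior algebras}
We use the terminology of \cite[Part II]{Ham}.
A \emph{tame space} is a graded Fr\'echet space that is a tame direct summand of a space of exponentially decreasing sequences in a Banach space.
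A continuous map $F$ is \emph{tame} if locally $\|F(v)\|_r\le C_r(1+\|v\|_{r+s})$ for a fixed $s$ and all large $r$.
It is \emph{smooth tame} if it is smooth and all its derivatives are tame.
These classes of maps are closed under composition.
We need the following form of the Nash--Moser theorem.

\begin{theo*}[{\cite[Part III, Theorem 1.1.3]{Ham}}]
Let $F$ be a smooth tame map from an open subset of a tame space to a tame space.
If $DF$ has a smooth tame family of right inverses, then $F$ is locally surjective.
\end{theo*}

\begin{defi}\label{def:tame}
The exterior algebra $\Omega^\bullet_d$ is \emph{tame} if the following hold.
\begin{enumerate}
\item $A$ is a tame space, and its multiplication and involution are tame.
\item For each $k$, the group $GL_k(A)$ is open in $M_k(A)$, and inversion is tame.
\item The differentials $A\to\Omega^1_d\to\Omega^2_d$, the right action $\Omega^1_d\times A\to\Omega^1_d$, and the involution of $\Omega^1_d$ are tame.
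\end{enumerate}
Here finitely generated projective left modules are graded as direct summands of free modules.
\end{defi}

The de Rham complex of a closed manifold is tame \cite[Part II]{Ham}.
Our other examples come from the next lemma.

\begin{lemma}\label{lemma:smooth}
Let $\sigma$ be an action of $\R^n$ by isometric automorphisms of a unital Banach algebra $B$.
Let $B^\infty$ be the algebra of those $a$ for which $t\mapsto\sigma_t(a)$ is smooth, graded by $\|a\|_r=\max_{|\beta|\le r}\|\partial^\beta a\|$.
Then $B^\infty$ is a tame space with tame multiplication, and it satisfies condition \textup{(2)} above.
\end{lemma}

\begin{proof}
Take a Littlewood--Paley partition of unity $(\psi_k)_{k\geq0}$ on $\R^n$, with $\psi_k$ even and supported where $1+|\xi|$ is comparable to $e^k$.
Take similar cutoffs $\psi_k'$ equal to $1$ on the support of $\psi_k$.
Let $\Delta_k$ and $\Delta_k'$ be the averages of $\sigma$ against their inverse Fourier transforms.
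They act on the norm closure of $B^\infty$, and
\[
\|\Delta_ka\|\le C_re^{-kr}\|a\|_r,\qquad\|\Delta'_kb\|_r\le C_re^{kr}\|b\|.
\]
The maps $a\mapsto(\Delta_ka)_k$ and $(b_k)_k\mapsto\sum_k\Delta_k'b_k$ therefore exhibit $B^\infty$ as a tame space.

The Landau--Kolmogorov inequality for $t\mapsto\sigma_t(a)$ gives $\|a\|_j\le C\|a\|^{1-j/r}\|a\|_r^{j/r}$.
With the Leibniz rule, this yields
\[
\|ab\|_r\le C_r(\|a\|_r\|b\|+\|a\|\|b\|_r).
\]
If $a\in B^\infty$ is invertible in $B$, then $a^{-1}\in B^\infty$, and $\partial(a^{-1})=-a^{-1}(\partial a)a^{-1}$.
The same interpolation gives $\|a^{-1}\|_r\le C_r(1+\|a\|_r)$ when $\|a\|$ and $\|a^{-1}\|$ are bounded.
Apply this to $M_k(B)$.
\end{proof}

\subsection{Perturbation of free maps}
\begin{prop}\label{prop:local}
Let $\Omega^\bullet_d$ be tame, and let $x_0\in A^N$ be free.
Then every element of some neighbourhood of $\Phi(x_0)$ in $Z$ is the value of $\Phi$ at a free map in $A^N$.
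\end{prop}

\begin{proof}
Left linear maps between finitely generated projective modules are given by matrices, so they are tame.
The formulas
\[
\omega\otimes_A\nu=\sum_l\omega f_l(\nu)\otimes_Ae_l,\qquad\eta^\dagger=\sum_le_l^*\otimes_A\bigl((\id\otimes_A f_l)\eta\bigr)^*
\]
show that $\otimes_A$ and $\dagger$ are tame.
Hence so are $\nabla$, the change of variables \eqref{eq:untwist}, and its inverse.
We can thus identify $J^2_dA$, tamely and left linearly, with a module of rows $A^kp$, where $p\in M_k(A)$ is an idempotent.
By \eqref{eq:proj}, $Z$ is a tame space.
The map $\Phi$ is smooth tame.

Let $P(x)\in M_{N\times k}(A)$ be the matrix with rows $j^2_d(x_l)$.
It depends linearly and tamely on $x$, and $P(x)p=P(x)$.
Since $x_0$ is free, there is a matrix $R=pR$ with $RP(x_0)=p$.
The matrix
\[
W(x)=RP(x)+1-p
\]
commutes with $p$ and equals $1$ at $x_0$.
So it is invertible near $x_0$, with smooth tame inverse.
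For $v\in A^kp$ we have $vW(x)^{-1}RP(x)=v$.
Thus all $x$ near $x_0$ are free.

By Lemma \ref{lemma:linear}, the formula $y^*=\frac12(0,\alpha,h)W(x)^{-1}R$ defines a smooth tame family of right inverses of $D\Phi(x)$.
The Nash--Moser theorem applies.
\end{proof}

\subsection{The cone of induced metrics}
\begin{defi}
An \emph{energy functional} is a continuous real linear functional $\ell$ on $Z$ such that $\ell(\alpha,h)$ depends only on $h$, and $\ell(\Phi(a))\ge0$ for all $a\in A$.
We write $\ell(h)$ for $\ell(\alpha,h)$.
\end{defi}

\begin{theo}[Embedding criterion]\label{theo:criterion}
Let $\Omega^\bullet_d$ be tame and admit a free map.
\begin{enumerate}
\item The set of values of $\Phi$ at free maps is the interior of $\cC$.
\item A Hermitian tensor $g$ with $\wedge g$ exact is induced by a free map if and only if $\ell(g)>0$ for every nonzero energy functional $\ell$.
\item If $A$ is topologically finitely generated, the free maps in \textup{(1)} and \textup{(2)} can be chosen to be embeddings.
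\end{enumerate}
\end{theo}

\begin{proof}
Values at free maps are interior points by Proposition \ref{prop:local}.
Conversely, let $z\in\inte\cC$ and let $x_0$ be free.
For small $\varepsilon>0$ we have $z-\varepsilon\Phi(x_0)=\Phi(y)$ for some $y$.
Then $z=\Phi(y\oplus\sqrt\varepsilon\,x_0)$, which proves (1).
Including a generating set among the components of $x_0$ proves (3).

For (2), consider the nonempty affine subspace $Z_g=\{(\alpha,g)\in Z\}$.
By (1), $g$ is induced by a free map exactly when $Z_g$ meets the nonempty open convex cone $\inte\cC$.
If it does, every nonzero energy functional is positive on $g$.

If it does not, the Hahn--Banach theorem gives a continuous functional $\ell$ with a constant value $c$ on $Z_g$ and with $\ell>c$ on $\inte\cC$.
Being constant on $Z_g$, it vanishes on all $(\alpha,0)\in Z$.
As $\inte\cC$ is a cone and is dense in $\cC$, we get $\ell\ge0$ on $\cC$ and $c\le0$.
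So $\ell$ is a nonzero energy functional with $\ell(g)\le0$.
\end{proof}

\section{Separable metrics}

\subsection{Phases}
In this subsection $\Omega^\bullet_d$ is tame.

\begin{defi}
A form $\kappa\in\Omega^1_d$ is a \emph{phase} if for each integer $\nu\ge1$ there is a column $u_\nu$ over $A$ with $u_\nu^*u_\nu=1$ and $du_\nu=\nu u_\nu\kappa$.
A tensor is \emph{separable} if it lies in the closed convex cone generated by the tensors $(\kappa a)^*\otimes_A\kappa a$, where $\kappa$ is a phase and $a\in A$.
\end{defi}

\begin{prop}\label{prop:separable}
Let $x_0$ be a free map with $\Phi(x_0)=(0,g_0)$.
If $g-\varepsilon g_0$ is separable for some $\varepsilon>0$, then $\Phi(x)=(0,g)$ for some free map $x$.
\end{prop}

\begin{proof}
Let $\kappa$ be a phase and $a\in A$.
Put $y_\nu=\nu^{-1}u_\nu a$ and $\omega_\nu=\kappa a+\nu^{-1}da$.
Then $dy_\nu=u_\nu\omega_\nu$, so
\[
y_\nu^*dy_\nu=\nu^{-1}a^*\omega_\nu\longrightarrow0,\qquad G(y_\nu)=\omega_\nu^*\otimes_A\omega_\nu\longrightarrow(\kappa a)^*\otimes_A\kappa a.
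\]
It follows that $(0,h)\in\overline\cC$ for every separable $h$.
Hence
\[
(0,g)=\varepsilon\Phi(x_0)+(0,g-\varepsilon g_0)\in\inte\cC+\overline\cC\subseteq\inte\cC.
\]
Apply Theorem \ref{theo:criterion}.
\end{proof}

\subsection{Classical manifolds and their formal deformations}\label{ss:classical}
Let $A=C^\infty(M)$ for a closed manifold $M$.
Then $J^2_dA$ is the module of classical $2$-jets \cite[\S7.4]{FMW}.
If $(f_i)$ is a real embedding, the map $x_0=(1,f_i,f_if_j)$ is real and free.
For real $\psi$, the form $i\,d\psi$ is a phase, with $u_\nu=e^{i\nu\psi}$.
By a partition of unity, every Riemannian metric is a finite sum of tensors $a^2d\psi\otimes d\psi$.
So Proposition \ref{prop:separable} applies to every metric, and taking real and imaginary parts gives back Nash's theorem.

The algebraic part of our construction is equally valid over $\C[[\hbar]]$, with $\hbar^*=\hbar$.

\begin{cor}[Formal deformations]\label{cor:formal}
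Let $A$ be a complete, torsion-free $*$-algebra over $\C[[\hbar]]$.
Let $\Omega^\bullet_d$ reduce modulo $\hbar$ to the de Rham complex of a closed manifold $M$.
If $g\in S^2_d$ is Hermitian and reduces to a Riemannian metric on $M$, then $g=G(x)$ for a free map $x$.
\end{cor}

\begin{proof}
Lift a classical free solution to $x\in A^N$, so that $\Phi(x)\equiv(0,g)$ modulo $\hbar$.
The module $J^2_dA$ is the kernel of a split surjection, so it reduces to the classical $2$-jet module.
By Nakayama's lemma, any such lift is free.

Suppose $(0,g)-\Phi(x)=\hbar^kz$ with $k\ge1$.
Then $z\in Z$, because the modules involved are torsion-free.
Solve $D\Phi(x)y=z$ by Lemma \ref{lemma:linear}, and replace $x$ by $x+\hbar^ky$.
The new error is $-\hbar^{2k}\Phi(y)$.
The iteration converges $\hbar$-adically.
\end{proof}

\subsection{Actions on $C^*$-algebras}\label{ss:actions}
Let $\R^n$ act on a unital $C^*$-algebra, and let $A$ be the algebra of smooth elements.
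We call the action \emph{saturated} if for each $m\in\Z^n$ there is a column $u_m$ over $A$ with
\[
u_m^*u_m=1,\qquad\partial_ju_m=im_ju_m.
\]
Examples are $A_\theta$ and the dual action on a crossed product by $\Z^n$.

Put $\Omega^\bullet_d=A\otimes\Lambda^\bullet(dt^1,\dots,dt^n)$, with the $dt^j$ central, closed, and self-adjoint, and $da=\sum_j\partial_ja\,dt^j$.
Since $u_m^*du_m=i\sum_jm_jdt^j$, this is an exterior algebra.
It is tame by Lemma \ref{lemma:smooth}.
The algebras $M_k(A)$ are closed under smooth functional calculus of self-adjoint elements $H$, because the norms $\|e^{itH}\|_r$ grow polynomially in $t$.
As in Example \ref{eg:torus}, Riemannian metrics are the positive invertible matrices $g\in M_n(A)$ with $g_{ij}=g_{ji}$.

Each form $i\sum_jm_jdt^j$ is a phase.
Rational directions are dense, so $\xi\xi^Ta^*a$ is separable for all $\xi\in\R^n$ and $a\in A$.

\begin{lemma}\label{lemma:x0}
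Let $S\subset\Z^n$ be a finite set with $\sum_{m\in S}m=0$, on which no nonzero polynomial of degree at most $2$ vanishes identically.
Then $x_0=\bigoplus_{m\in S}u_m$ is free, and $\Phi(x_0)=(0,g_0)$ with $g_0=\sum_{m\in S}mm^T$.
\end{lemma}

\begin{proof}
Use \eqref{eq:untwist} with $\nabla dt^j=0$.
It identifies $J^2_dA$ with $A\otimes(\C\oplus\C^n\oplus\operatorname{Sym}^2\C^n)$, and $j^2_d(a)$ with $(a,\partial_ia,-\partial_i\partial_ja)$.
Thus $u_m^*j^2_d(u_m)=(1,im,mm^T)$.
By the hypothesis on $S$, these vectors generate the module.
The value of $\Phi$ follows from $\sum_m m=0$.
\end{proof}

\begin{lemma}\label{lemma:dilation}
Let $n=2$ and let $g$ be a Riemannian metric.
There is a constant $K$ with the following property.
For each integer $L\ge1$ there are columns $a_l\in A^2$, $l\in\Z$, almost all zero, such that $a_l^*a_{l'}=0$ for $|l-l'|\ge2$ and
\[
\Bigl\|g-\sum_l\xi_l\xi_l^T\,a_l^*a_l\Bigr\|\le\frac KL,\qquad\text{where }\xi_l=(1,l/L)^T.
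\]
\end{lemma}

\begin{proof}
Put $s=g_{11}^{1/2}$ and $h=s^{-1}g_{12}s^{-1}$.
The element $h$ is self-adjoint, since $g_{12}^*=g_{21}=g_{12}$.
Positivity of the Schur complement shows that $s^{-1}g_{22}s^{-1}-h^2$ is positive and invertible.
Let $r$ be its square root, and set
\[
H=\begin{pmatrix}h&r\\r&0\end{pmatrix},\qquad V=\begin{pmatrix}s\\0\end{pmatrix}.
\]
Then $H=H^*$, and $V^*V=g_{11}$, $V^*HV=g_{12}$, $V^*H^2V=g_{22}$.

Choose a smooth real function $\chi$ supported in $(-1,1)$ with $\sum_l\chi(t-l)^2=1$, and put $a_l=\chi(LH-l)V$.
The orthogonality is clear.
The estimate holds because, for $k=0,1,2$, we have $\sum_l(l/L)^k\chi(Lt-l)^2=t^k+O(1/L)$ uniformly on the spectrum of $H$.
\end{proof}

\begin{theo}\label{theo:actions}
Let $A$ be the smooth algebra of a saturated action of $\R^n$.
\begin{enumerate}
\item If $g-\varepsilon I$ is separable for some $\varepsilon>0$, then $g$ is induced by a free map. This map can be chosen to be an embedding if $A$ is topologically finitely generated.
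\item If $n=2$, every Riemannian metric satisfies this hypothesis.
\end{enumerate}
\end{theo}

\begin{proof}
Take $x_0$ as in Lemma \ref{lemma:x0}.
For small $\varepsilon'>0$, the real matrix $\varepsilon I-\varepsilon'g_0$ is positive, hence separable.
So $g-\varepsilon'g_0$ is separable, and (1) follows from Proposition \ref{prop:separable} and Theorem \ref{theo:criterion}.

For (2), choose $\varepsilon>0$ such that $g-2\varepsilon I$ is a Riemannian metric.
By Lemma \ref{lemma:dilation}, $g-2\varepsilon I=g'+c$, where $g'$ is separable and $c$ is symmetric with self-adjoint entries of norm less than $\varepsilon/2$.
With $\xi_\pm=(1,\pm1)^T$ we have
\[
\varepsilon I+c=\begin{pmatrix}\frac\varepsilon2+c_{11}&0\\0&\frac\varepsilon2+c_{22}\end{pmatrix}+\sum_\pm\xi_\pm\xi_\pm^T\Bigl(\frac\varepsilon4\pm\frac{c_{12}}2\Bigr).
\]
All four coefficients are positive and invertible, so they have square roots in $A$.
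Thus $g-\varepsilon I$ is separable.
\end{proof}

\section{Noncommutative tori}

In this section $A=A_\theta$ and $u_m=U^m$.
Conjugation by $U^m$ is the translation by an element of $\T^n$ that depends additively on $m$.
By Dirichlet's theorem, there is an infinite set $\Lambda$ of positive integers along which $\lambda\theta$ tends to $0$ modulo integer matrices.
For each $m\in\Z^n$ and $a\in A$ we then have
\begin{equation}\label{eq:recurrence}
\Ad(U^{\lambda m})^{\pm1}a\longrightarr\!ow a\quad\text{in $A$, as $\lambda\to\infty$ in $\Lambda$.}
\end{equation}

\subsection{A uniform bound in dimension two}
The number of oscillations used in Theorem \ref{theo:actions} depends on the metric.
We now place many oscillations in one coordinate.
This produces errors with large derivatives, which we absorb using a free map of comparable frequency.

\begin{theo}[Nash's theorem for noncommutative $2$-tori]\label{theo:twelve}
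Let $n=2$.
For every $\theta$, every Riemannian metric on $A_\theta$ is induced by an embedding in $\C^{12}$.
\end{theo}

\begin{proof}
For $\lambda\in\Lambda$, let $Z_\lambda$ and $\Phi_\lambda$ be defined like $Z$ and $\Phi$, with $d$ replaced by $\lambda^{-1}d$.
Put
\[
\|a\|_{r,\lambda}=\max_{|\beta|\le r}\lambda^{-|\beta|}\|\partial^\beta a\|,
\]
and extend this norm coefficientwise to forms and tensors.

We first make Proposition \ref{prop:local} uniform in $\lambda$.
Let $\R^2$ act on the bounded sequences $(a_\lambda)_{\lambda\in\Lambda}$ in the $C^*$-completion of $A$, with $t$ acting on the $\lambda$-th entry as the translation by $t/\lambda$.
The smooth algebra consists of the sequences with $\sup_\lambda\|a_\lambda\|_{r,\lambda}<\infty$ for all $r$.
The action is saturated, with unitaries $u_m=(U^{\lambda m})_\lambda$.
The six-point set
\[
S=\{(3i-2,3j-2)\mid i,j\ge0,\ i+j\le2\}
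\]
satisfies the hypotheses of Lemma \ref{lemma:x0}.
Apply Proposition \ref{prop:local} to this algebra, and to sequences that differ from $(0,g_0)$ in only one entry.
We obtain $r$ and $\delta>0$ such that, for every $\lambda\in\Lambda$,
\begin{equation}\label{eq:uniform}
z\in Z_\lambda,\quad\|z-(0,g_0)\|_{r,\lambda}<\delta\quad\Longrightarrow\quad z\in\Phi_\lambda(A^6).
\end{equation}

Now let $g$ be a Riemannian metric, and choose $\varepsilon>0$ such that $g'=g-\varepsilon g_0$ is also one.
Apply Lemma \ref{lemma:dilation} to $g'$.
Put $m_l=L\xi_l\in\Z^2$ and
\[
y^s=\frac1L\sum_{l\equiv s\ (\mathrm{mod}\ 2)}a_lU^{\lambda m_l}\in A^2\quad(s=0,1),\qquad y=y^0\oplus y^1\oplus(U_1,U_2)\in A^6.
\]
Fix $L$ and let $\lambda\to\infty$ in $\Lambda$.
All error terms below are measured in $\|\cdot\|_{r,\lambda}$.
These norms are submultiplicative up to a constant independent of $\lambda$, and the $U^{\lambda m_l}$ are bounded in them.
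We have
\[
\lambda^{-1}\partial_jy^s=\sum_{l\equiv s}i(\xi_l)_j\,a_lU^{\lambda m_l}+O(\lambda^{-1}).
\]
Distinct indices of the same parity satisfy $a_l^*a_{l'}=0$.
So, up to $O(\lambda^{-1})$, only the terms $(U^{\lambda m_l})^*a_l^*a_lU^{\lambda m_l}$ contribute to $\Phi_\lambda(y)$.
These terms are translates of $a_l^*a_l$.
Their unscaled derivatives are therefore bounded, and by \eqref{eq:recurrence} they equal $a_l^*a_l+o(1)$.
Hence
\[
\Phi_\lambda(y)=\Bigl(\frac iL\sum_l\xi_l\,a_l^*a_l,\ \sum_l\xi_l\xi_l^T\,a_l^*a_l\Bigr)+o(1).
\]
The vector $\sum_l\xi_la_l^*a_l$ is the first column of the second component, so its $C^*$-norm is bounded independently of $L$.
Also $\|a\|_{r,\lambda}\to\|a\|$ for fixed $a$.
It follows that
\[
\limsup_\lambda\|\Phi_\lambda(y)-(0,g')\|_{r,\lambda}\le K'/L,
\]
with $K'$ independent of $L$.

Choose $L>K'/(\varepsilon\delta)$, and then $\lambda$ large.
Then $z=\varepsilon^{-1}((0,g)-\Phi_\lambda(y))$ satisfies the hypothesis of \eqref{eq:uniform}, so $z=\Phi_\lambda(x)$ for some $x\in A^6$.
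The map $\lambda^{-1}(y\oplus\sqrt\varepsilon\,x)\in A^{12}$ induces $g$.
It is an embedding, since $U_1/\lambda$ and $U_2/\lambda$ are among its components.
\end{proof}

\subsection{Self-adjoint coordinates}
Here separability has the concrete meaning given in the introduction.
The proof of Theorem \ref{theo:actions}(2) establishes it in that sense.

\begin{theo}\label{theo:real}
For all $n$ and $\theta$, and every strictly separable $g$, equation \eqref{eq:real} is solved by an embedding with self-adjoint components.
\end{theo}

\begin{proof}
Let $\Psi(X)$ denote the left hand side of \eqref{eq:real}.
This is a smooth tame map into the symmetric matrices with self-adjoint entries, and it is additive under concatenation.
For self-adjoint columns $X,Y$ put
\[
P(X)Y=\Bigl(\sum_k\partial_iX_k\circ Y_k,\ \sum_k\partial_i\partial_jX_k\circ Y_k\Bigr).
\]
By the Leibniz rule, $P(X)Y=(0,-h/2)$ implies $D\Psi(X)Y=h$.

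Let $u$ be a unitary with $\partial_ju=im_ju$, and let $w\in A$.
A direct computation gives
\[
P(\re u,\im u)\bigl(\re(uw),\im(uw)\bigr)=\tfrac12\bigl(m\,(1+\Ad u)\im w,\ -mm^T(1+\Ad u)\re w\bigr).
\]
Let $m$ run over the standard basis vectors of $\Z^n$ and the sums of two distinct ones.
These vectors span $\R^n$, and the matrices $mm^T$ span the real symmetric matrices.
Let $X_0$ consist of the real and imaginary parts of $U^m$ and $(U^m)^2$ for these $m$.
Apply the identity
\[
(1+t^2)+(1+t)(1-t)=2
\]
to $t=\Ad U^m$.
It shows that $P(X_0)$ has a right inverse $R$ built from the involution and from left and right multiplications by fixed elements of $A$.

Let $B$ be the Banach algebra of bounded real linear operators on the norm completion of the target of $P$, with $\R^n$ acting by conjugation.
Then $X\mapsto P(X)R$ is a tame linear map into $B^\infty$, equal to $1$ at $X_0$.
By Lemma \ref{lemma:smooth}, $(P(X)R)^{-1}$ is a smooth tame function of $X$ near $X_0$.
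The action of $B^\infty$ on smooth vectors is tame, by the same product estimate.
So $h\mapsto R(P(X)R)^{-1}(0,-h/2)$ is a smooth tame family of right inverses of $D\Psi(X)$.
By the Nash--Moser theorem, the constant matrix $\Psi(X_0)$ is an interior point of the convex cone $\cC'$ of values of $\Psi$.

Next let $a\in A$ be self-adjoint, let $m\in\Z^n$, and put $x=\lambda^{-1}U^{\lambda m}a$.
By \eqref{eq:recurrence}, both $\partial_ix^*\partial_jx$ and $\partial_ix\,\partial_jx^*$ tend to $m_im_ja^2$ along $\Lambda$.
Hence $\Psi(\re x,\im x)\to mm^Ta^2$.
Every positive element of $A$ is a limit of such squares, so all separable matrices lie in $\overline{\cC'}$.

For small $\varepsilon>0$, the matrix $g-\varepsilon\Psi(X_0)$ is separable.
Therefore $g\in\inte\cC'$.
As in Theorem \ref{theo:criterion}, we may then include a small multiple of $X_0$ among the components of a solution, which makes it an embedding.
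\end{proof}

\subsection{Metrics that do not embed}\label{ss:counter}
We begin with two real symmetric $9\times9$ matrices, with rows and columns indexed by pairs $(i,a)\in(\Z/3)^2$.
Let $C$ be the matrix of the Hermitian form
\[
C(z)=\sum_{i\in\Z/3}\Bigl(\tfrac12|z_{ii}|^2+|z_{i,i+1}|^2+\tfrac12|z_{i+1,i}|^2-\re\bigl(\bar z_{ii}z_{i+1,i+1}+\bar z_{i,i+1}z_{i+1,i}\bigr)\Bigr).
\]
Let $E_{ia}$ be the standard basis of $\C^9$, and put
\[
Q=ww^T+\tfrac16\sum_{i\in\Z/3}w_iw_i^T,\qquad w=\sum_iE_{ii},\qquad w_i=2E_{i,i+1}+3E_{i+1,i}.
\]

\begin{lemma}\label{lemma:choi}
The matrices $C$ and $Q$ have the following properties.
\begin{enumerate}
\item $C_{(ia),(jb)}=C_{(ja),(ib)}$ and $Q_{(ia),(jb)}=Q_{(ja),(ib)}$.
\item $C(z)\ge0$ if $z_{ia}=\xi_iv_a$ with $\xi\in\R^3$ and $v\in\C^3$.
\item $C(z)\ge0$ if $z_{3a}=0$ for all $a$.
\item $Q$ is positive semidefinite, and $\Tr(QC)=-\frac14$.
\end{enumerate}
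\end{lemma}

\begin{proof}
(1) For $i\ne j$, the only nonzero entries have $(a,b)=(i,j)$ or $(a,b)=(j,i)$.
Both equal $-\frac12$ for $C$, and both equal $1$ for $Q$.

(2) For such $z$, the value $C(z)$ is the average of
\[
|\xi|^2|v|^2-\Bigl|\sum_a\xi_av_a\Bigr|^2\qquad\text{and}\qquad\sum_a(2\xi_a^2+\xi_{a-1}^2)|v_a|^2-\Bigl|\sum_a\xi_av_a\Bigr|^2.
\]
The first is nonnegative by the Cauchy--Schwarz inequality.
For the second, we may assume by continuity that all $\xi_a\ne0$.
By Cauchy--Schwarz it suffices to prove $\sum_a(2+t_a)^{-1}\le1$, where $t_a=\xi_{a-1}^2/\xi_a^2$.
As $t_1t_2t_3=1$, this is equivalent to $t_1t_2+t_2t_3+t_3t_1\ge3$, which is the inequality of arithmetic and geometric means.

(3) In this case
\[
C(z)=\tfrac12|z_{11}-z_{22}|^2+\tfrac12|z_{12}-z_{21}|^2+\tfrac12|z_{12}|^2+\tfrac12|z_{13}|^2+|z_{23}|^2.
\]

(4) We have $C(w)=-\frac32$ and $C(w_i)=\frac52$, so $\Tr(QC)=-\frac32+\frac54$.
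\end{proof}

If $A$ contained matrix units annihilated by the derivations, Fourier analysis would turn $C$ into an energy functional.
However, only scalars are annihilated by all the derivations.
We therefore use variable coefficients, and control the resulting errors by stretching the third direction.
Property (3) handles the modes on which stretching has no effect.

\begin{theo}[Failure of Nash's theorem]\label{theo:counter}
Let $n\ge3$, and suppose that some entry of $\theta$ is not in $\frac12\Z$.
There are a Riemannian metric $g$ on $A_\theta$ and a norm-continuous functional $\ell$ on $M_n(A_\theta)$ such that
\begin{enumerate}
\item $\ell(h)$ depends only on the symmetric part $\frac12(h_{ij}+h_{ji})$, and is real for Hermitian $h$;
\item $\ell(G(x))\ge0$ for all $x\in A_\theta$;
\item $\ell(g)<0$.
\end{enumerate}
Consequently, neither \eqref{eq:torus} nor \eqref{eq:real} is solvable for any metric sufficiently close to $g$ in norm.
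\end{theo}

\begin{proof}
Renumber the generators so that $2\theta_{12}\notin\Z$.
Let $f$ be a nonzero smooth real function of $U_1$, supported in an arc that is disjoint from its rotations by $2\pi\theta_{12}$ and $4\pi\theta_{12}$.
Put $p_a=fU_2^a$ for $a=1,2,3$.
Then
\begin{equation}\label{eq:units}
p_ap_b^*=\delta_{ab}f^2,\qquad\partial_3p_a=0.
\end{equation}
For $1\le i,j\le3$ and $\varepsilon>0$, set
\[
c_{ij}=\varepsilon\delta_{ij}+\sum_{a,b}C_{(ia),(jb)}\,p_a^*p_b,\qquad q_{ij}=\varepsilon\delta_{ij}+\sum_{a,b}Q_{(ia),(jb)}\,p_a^*p_b.
\]
By Lemma \ref{lemma:choi}, both matrices are Hermitian and symmetric, and $q\ge\varepsilon I$.
By \eqref{eq:units} and the trace property,
\[
\sum_{i,j}\tau(q_{ij}c_{ji})=\Tr(QC)\,\tau(f^4)+O(\varepsilon)=-\tfrac14\tau(f^4)+O(\varepsilon).
\]
Fix $\varepsilon$ so small that this is negative.

Let $(\lambda_1,\lambda_2,\lambda_3)=(1,1,\lambda)$, with $\lambda\geq1$ to be chosen.
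Define
\[
\ell(h)=\sum_{i,j\le3}\lambda_i\lambda_j\,\tau(h_{ij}c_{ji}),\qquad
g_{ij}=\begin{cases}q_{ij}/(\lambda_i\lambda_j)&\text{if }i,j\le3,\\ \delta_{ij}&\text{otherwise.}\end{cases}
\]
Then $g$ is a Riemannian metric, and (1) and (3) hold for every $\lambda$.

It remains to prove (2) for large $\lambda$.
We work in $L^2(\tau)$, which has the orthonormal basis $U^m$.
Extend the form $C$ to arrays with entries in $L^2(\tau)$, by summing it over Fourier coefficients.
Write $D_j=\lambda_j\partial_j$ and $\|Dx\|_2^2=\sum_{j\le3}\|D_jx\|_2^2$.
The trace property gives
\begin{equation}\label{eq:energy}
\ell(G(x))=C(z)+\varepsilon\|Dx\|_2^2,\qquad z_{ja}=(D_jx)p_a^*.
\end{equation}
Right multiplication by $p_a^*$ commutes with $\partial_3$.
So the eigenspaces of $\partial_3$ are orthogonal for the form \eqref{eq:energy}, and we may assume that $\partial_3x=ikx$ with $k\in\Z$.

If $k=0$, then $z_{3a}=0$, and $C(z)\ge0$ by Lemma \ref{lemma:choi}(3).

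If $k\ne0$, then $\|x\|_2\le\lambda^{-1}\|Dx\|_2$.
Put $z'_{ja}=D_j(xp_a^*)$.
The $m$-th Fourier coefficient of $z'$ has the form $\xi_jv_a$ with $\xi_j=\lambda_jm_j$.
Hence $C(z')\ge0$ by Lemma \ref{lemma:choi}(2).
The difference is $z'_{ja}-z_{ja}=x\,D_jp_a^*$, and $D_jp_a^*$ does not depend on $\lambda$, by \eqref{eq:units}.
There is thus a constant $K$, independent of $\lambda$, $k$, and $x$, such that
\[
C(z)\ge-K\bigl(\|x\|_2\|Dx\|_2+\|x\|_2^2\bigr)\ge-\frac{2K}\lambda\|Dx\|_2^2.
\]
For $\lambda\ge2K/\varepsilon$, the expression \eqref{eq:energy} is nonnegative.
This proves (2).

Finally, the left hand side of \eqref{eq:torus} is $\sum_kG(x_k)$, and that of \eqref{eq:real} is the symmetric part of $\sum_kG(X_k)$.
By (1) and (2), $\ell$ is nonnegative on both.
By (3), it is negative on a norm neighbourhood of $g$.
\end{proof}

\begin{rmk}
The functional $\ell$ is continuous on $M_n(L^1(\tau))$, and (2) extends by density to all $x$ with $x,\partial_jx\in L^2(\tau)$.
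So the metrics of Theorem \ref{theo:counter} are not induced by maps of Sobolev class $H^1$, even with infinitely many components.
In particular, the $C^1$ embedding theorem of \cite{Nash54} also fails on these tori.
By Theorem \ref{theo:indefinite}, the same metrics do embed smoothly in indefinite signature.
\end{rmk}

\begin{thebibliography}{KCKL00}

\bibitem[AN21]{AN}
J.~Arnlind and A.~Tiger Norkvist, \emph{Noncommutative minimal embeddings and morphisms of pseudo-Riemannian calculi}, J. Geom. Phys. 159 (2021), 103898.

\bibitem[BM20]{BM}
E.~J. Beggs and S.~Majid, \emph{Quantum Riemannian Geometry}, Springer, 2020.

\bibitem[Cho75]{Choi}
M.-D. Choi, \emph{Positive semidefinite biquadratic forms}, Linear Algebra Appl. 12 (1975), 95--100.

\bibitem[CKL92]{CKL}
S.~J. Cho, S.-H. Kye, and S.~G. Lee, \emph{Generalized Choi maps in three-dimensional matrix algebra}, Linear Algebra Appl. 171 (1992), 213--224.

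\bibitem[CL77]{CL}
M.-D. Choi and T.-Y. Lam, \emph{Extremal positive semidefinite forms}, Math. Ann. 231 (1977), 1--18.

\bibitem[CTZZ08]{CTZZ}
M.~Chaichian, A.~Tureanu, R.~B. Zhang, and X.~Zhang, \emph{Riemannian geometry of noncommutative surfaces}, J. Math. Phys. 49 (2008), 073511.

\bibitem[FMW22]{FMW}
K.~J. Flood, M.~Mantegazza, and H.~Winther, \emph{Jet functors in noncommutative geometry}, arXiv:2204.12401.

\bibitem[FMW23]{FMW23}
K.~J. Flood, M.~Mantegazza, and H.~Winther, \emph{Symbols in noncommutative geometry}, arXiv:2308.00835.

\bibitem[FMW25]{FMW25}
K.~J. Flood, M.~Mantegazza, and H.~Winther, \emph{Higher order connections in noncommutative geometry}, arXiv:2504.05519.

\bibitem[GR70]{GR}
M.~L. Gromov and V.~A. Rokhlin, \emph{Embeddings and immersions in Riemannian geometry}, Russian Math. Surveys 25 (1970), no.~5, 1--57.

\bibitem[Gre70]{Greene}
R.~E. Greene, \emph{Isometric embeddings of Riemannian and pseudo-Riemannian manifolds}, Mem. Amer. Math. Soc. 97 (1970).

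\bibitem[Gro86]{Gromov}
M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem[Ham82]{Ham}
R.~S. Hamilton, \emph{The inverse function theorem of Nash and Moser}, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 65--222.

\bibitem[HK06]{HK}
I.~Heckenberger and S.~Kolb, \emph{De Rham complex for quantized irreducible flag manifolds}, J. Algebra 305 (2006), 704--741.

\bibitem[KCKL00]{KCKL}
B.~Kraus, J.~I. Cirac, S.~Karnas, and M.~Lewenstein, \emph{Separability in $2\times N$ composite quantum systems}, Phys. Rev. A 61 (2000), 062302.

\bibitem[Mat19]{Mat}
M.~Matassa, \emph{K\"ahler structures on quantum irreducible flag manifolds}, J. Geom. Phys. 145 (2019), 103477.

\bibitem[Nas54]{Nash54}
J.~Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. (2) 60 (1954), 383--396.

\bibitem[Nas56]{Nash56}
J.~Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math. (2) 63 (1956), 20--63.

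\bibitem[Ros13]{Ros}
J.~Rosenberg, \emph{Levi-Civita's theorem for noncommutative tori}, SIGMA 9 (2013), 071.

\bibitem[St{\o}82]{Stormer}
E.~St{\o}rmer, \emph{Decomposable positive maps on $C^*$-algebras}, Proc. Amer. Math. Soc. 86 (1982), 402--404.

\bibitem[Ter39]{Terpstra}
F.~J. Terpstra, \emph{Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung}, Math. Ann. 116 (1939), 166--180.

\end{thebibliography}

\end{document}
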